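\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\capa}{\operatorname{cap}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The supercritical Gelfand problem in exterior domains for all values of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\Delta u=\lambda\e^u$ in a connected exterior domain of $\R^N$, $N\geq3$, with continuous Dirichlet data. We prove that for every $\lambda>0$ there is an $(N+1)$-parameter family of regular solutions. In general domains this was known for small $\lambda$ and zero data, and with a single parameter when $N=3$. We also prove that, in a natural class, the family contains all solutions outside a relatively compact set.
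\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\geq3$, be a connected open set whose complement $\D$ is compact and nonempty. We require only that every point of $\partial\Omega$ be regular for the Dirichlet problem, which holds for Lipschitz boundaries. Given $\lambda>0$ and $g\in C(\partial\Omega)$, we look for $u\in C^2(\Omega)\cap C(\overline\Omega)$ with
\begin{equation}\label{P}
-\Delta u=\lambda\e^u\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega .
\end{equation}
Put $\lambda_0=2(N-2)$, $v=u+\log(\lambda/\lambda_0)$ and $\gamma=g+\log(\lambda/\lambda_0)$. Then \eqref{P} is equivalent to
\begin{equation}\label{Pv}
-\Delta v=\lambda_0\e^v\quad\text{in }\Omega,\qquad v=\gamma\quad\text{on }\partial\Omega ,
\end{equation}
and we state the results in this form.

The function $-2\log|x|+w(x/|x|)$ satisfies the equation in \eqref{Pv} exactly when
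\begin{equation}\label{sphere}
\Delta_Sw+\lambda_0(\e^w-1)=0\quad\text{on }S=S^{N-1}.
\end{equation}
For $N=3$ the smooth solutions of \eqref{sphere} are the functions
\[
w_a(\theta)=\log(1-|a|^2)-2\log(1-a\cdot\theta),\qquad a\in\R^3,\ |a|<1,
\]
see \cite{CY}. We say that $v$ \emph{has profile} $w_a$ if $v(x)+2\log|x|-w_a(x/|x|)\to0$ as $|x|\to\infty$. When $N\geq4$ it is always understood that $a=0$, so the profile is $w_0=0$. V\'eron and Matano \cite{Ver} found solutions with profile $w_a$ outside the unit ball of $\R^3$, under the assumption that $\gamma$ is close to $w_a$.

General domains were treated by D\'avila and L\'opez \cite{DL}. Let $U$ be the radial solution of $-\Delta U=\lambda_0\e^U$ in $\R^N$ with $U(0)=0$, and let
\[
V_{p,\delta}(x)=U\big(|x-p|/\delta\big)-2\log\delta,\qquad p\in\R^N,\ \delta>0 .
\]
For smooth $\partial\Omega$, $g=0$ and $N\geq4$, they showed that, given $\alpha>0$ and $\xi\in\R^N$, there is for small $\lambda$ a solution with profile $0$ modeled on $V_{p,\delta}$, where
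\begin{equation}\label{regime}
\delta=\alpha^{-1}\sqrt{\lambda_0/\lambda},\qquad p=-\xi\sqrt{\lambda_0/\lambda}.
\end{equation}
For $N=3$ their point $\xi$ has to be specially chosen, and only the parameter $\alpha$ remains free.

The radial case indicates that $\lambda$ need not be small. If $\Omega$ is the exterior of the unit ball and $g=0$, then $z=v+2\log r$, as a function of $\log r$, solves the damped equation $z''+(N-2)z'+\lambda_0(\e^z-1)=0$, all of whose orbits tend to $0$. So every $\lambda>0$ and every initial slope give a solution.

Our aim is to remove the restriction on $\lambda$ for all domains and all data, to recover the missing parameters in dimension 3, and to show that no parameter is missing after that. For $f\in C(\partial\Omega)$, let $H[f]$ be the harmonic function in $\Omega$ that equals $f$ on $\partial\Omega$ and vanishes at infinity, and let $\varphi_0=H[1]$. Throughout, $\Lambda>0$ is arbitrary and $\beta\in(0,1)$ is fixed, with $\beta<1/2$ if $N=3$.

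\begin{theorem}\label{T1}
Let $N\geq3$. There is $R=R(\Omega,g,\Lambda,\beta)$ such that, for every $\lambda\in(0,\Lambda]$ and every $(p,\delta)\in\R^N\times(0,\infty)$ with
\begin{equation}\label{adm}
L:=|p|+\delta\geq R\,(1+|\log\lambda|),
\end{equation}
problem \eqref{Pv} has a solution $v_{p,\delta}$ with the following properties.
\begin{enumerate}
\item[(i)] For each $\lambda$, the map $(p,\delta)\mapsto v_{p,\delta}\in C_{\rm loc}(\overline\Omega)$ is continuous and injective.
\item[(ii)] $v_{p,\delta}-V_{p,\delta}-H[\gamma-V_{p,\delta}]\to0$ uniformly in $\Omega$ as $L/(1+|\log\lambda|)\to\infty$.
\item[(iii)] $v_{p,\delta}(x)=-2\log|x|+w_a(x/|x|)+O(|x|^{-\beta})$ as $|x|\to\infty$. Here $a=0$ if $N\geq4$, and $a=a(p,\delta)$ is continuous if $N=3$.
\end{enumerate}
In particular, \eqref{P} has infinitely many solutions for every $\lambda>0$.
\end{theorem}

Condition \eqref{adm} puts no bound on $|p|/\delta$. It holds in the regime \eqref{regime} for small $\lambda$, and there (ii) with $g=0$ gives the limit $u\to(U(\alpha|\xi|)+2\log\alpha)(1-\varphi_0)$ of \cite{DL}. Connectedness cannot be dropped. In a smooth bounded component with $g=0$, testing with the first eigenfunction excludes large $\lambda$. For a disconnected exterior set, Theorem~\ref{T1} therefore says that \eqref{P} is solvable exactly when it is solvable in the bounded components.

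For fixed $\lambda$ the small parameter is $1/L$. Near $\D$ we have $v\approx-2(1-\varphi_0)\log L$, so $\e^v$ is small outside a thin boundary layer, however large $\lambda$ is. Far from $\D$ the boundary correction has size $L^{2-N}\log L$, which is again small. In dimension 3 this correction tilts the profile, and we can compute by how much. For $N=3$ put $\capa(\D)=\lim_{|x|\to\infty}|x|\varphi_0(x)>0$.

\begin{theorem}\label{T2}
Let $N=3$.
\begin{enumerate}
\item[(i)] For fixed $\lambda$, as $L\to\infty$,
\[
a(p,\delta)=\tfrac32\capa(\D)\,(\log L)\,\nabla V_{p,\delta}(0)+o(L^{-1}\log L).
\]
\item[(ii)] There are $R'\geq R$ and $c_0>0$ such that, if $\lambda\in(0,\Lambda]$, $\delta\geq R'(1+|\log\lambda|)$ and $|a_*|<c_0/\delta$, then $a(p,\delta)=a_*$ for some $p$ with $|p|\leq2\delta$.
\end{enumerate}
Hence, for every $\lambda>0$, the profile $0$ and all profiles close to it are each attained by uncountably many solutions.
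\end{theorem}

Taking $a_*=0$ and $\lambda$ small recovers the three-dimensional theorem of \cite{DL}.

The last result is a converse. Fix $\lambda\in(0,\Lambda]$, and let $\mathcal S_K$ be the set of solutions of \eqref{Pv} that have a profile and satisfy $(1+|x|)^2\e^v\leq K$ in $\Omega$. This is the type of bound under which Bidaut-V\'eron and V\'eron \cite{BV} studied asymptotics for $N=3$. For each $Z>0$, all $v_{p,\delta}$ with $|p|\leq Z\delta$ lie in a single $\mathcal S_K$ (Remark~\ref{rem}).

\begin{theorem}\label{T3}
Let $N\geq3$, $K>0$ and $x_0\in\Omega$. There is $A>0$ such that every $v\in\mathcal S_K$ with $v(x_0)\leq-A$ is one of the solutions $v_{p,\delta}$. The remaining elements of $\mathcal S_K$ form a relatively compact subset of $C_{\rm loc}(\overline\Omega)$.
\end{theorem}

In this sense the number $N+1$ of parameters is optimal. We do not describe the relatively compact remainder. Nor do we decide which profiles far from $0$ occur, whether the $w_a$ for $N=3$ or the nonconstant solutions of \eqref{sphere} found by Miyamoto \cite{Mi} for $4\leq N\leq10$.

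Treating $\D$ as a small hole in an entire solution is the idea of \cite{DPM,DPMW} for power nonlinearities and of \cite{DL} for the exponential. The mode by mode linear analysis follows those papers and \cite{MP}. Nonradial singular solutions in dimension 3 were used in a perturbation argument by R\'eba\"{\i} \cite{Re}. In Theorem~\ref{T3} we start moving planes from an expansion at infinity, as in \cite{CGS,Zou}, and we use the Harnack argument for Fuchsian operators of \cite{Pi}. The conserved flux that determines $a$ is analogous to the force that selects a Landau solution in \cite{KS}.

\section{Preliminaries}

Constants $C,c>0$ may depend on $\Omega,g,\Lambda,\beta$, but not on $\lambda,p,\delta$. We write $f\asymp h$ if $ch\leq f\leq Ch$. Also $r=|x|$, $\theta=x/r$, $V=V_{p,\delta}$ and $\rho=\delta+|x-p|$.

\subsection{The radial solutions}
With $t=\log r$ and $z=v+2t$, the equation becomes
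\begin{equation}\label{cyl}
z_{tt}+(N-2)z_t+\Delta_Sz+\lambda_0(\e^z-1)=0 .
\end{equation}
The function $U$ is defined for all $r$, decreases, and corresponds to an orbit of \eqref{cyl} that tends to $0$; see \cite[Section~2]{DL}. The roots of $\mu^2+(N-2)\mu+\lambda_0$ have real part less than $-\beta$. Hence
\begin{equation}\label{U}
r^2\e^U=1+O(r^{-\beta}),\qquad rU'=-2+O(r^{-\beta})\qquad\text{as }r\to\infty,
\end{equation}
and $-U'\asymp r(1+r)^{-2}$. It follows that $\e^V\asymp\rho^{-2}$, $|\nabla V|\leq C\rho^{-1}$ and $|\nabla^2V|\leq C\rho^{-2}$. If $L=|p|+\delta$, then $\rho\asymp L$ in $B_{L/2}$, so
\begin{equation}\label{Vin}
V=-2\log L+O(1),\quad|\nabla V|\leq C/L,\quad|\nabla^2V|\leq C/L^2\quad\text{in }B_{L/2}.
\end{equation}
The functions $J_0=2+rU'$ and $J_i=\partial_iU$, $1\leq i\leq N$, are annihilated by $\Delta+\lambda_0\e^U$ and are $O(r^{-\beta})$. Since $-rU'\leq\lambda_0r^2/N$, we have $J_0>0$ in $B_1$.

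\subsection{Potential estimates}
Let $\Gamma$ be the fundamental solution of $-\Delta$ and put $\sigma(x)=(1+|x|)^{2-N}$. We have $|H[f]|\leq\|f\|_\infty\varphi_0$ and $\varphi_0\leq C\sigma$. Since $\Omega$ is connected, $0<\varphi_0<1$ in $\Omega$. Functions on $\Omega$ are extended by zero to $\D$ when they are integrated. For bounded $F$ with bounded support, the Green potential $G[F]=\Gamma*F-H[\Gamma*F]$ is continuous in $\overline\Omega$, vanishes on $\partial\Omega$, and satisfies $|G[F]|\leq\Gamma*|F|$.

\begin{lemma}\label{Lpot}
Let $W_L=L^{-2(1-\varphi_0)}$ in $\Omega$, with $L$ large.
\begin{enumerate}
\item[(a)] $W_L\leq CL^{-2}$ for $|x|\geq\sqrt L/2$, and $\|\Gamma*(W_L\one_{B_{\sqrt L}})\|_\infty\to0$ as $L\to\infty$. Thus $\|\Gamma*(W_L\one_{B_{\kappa L}})\|_\infty\leq C\kappa^2+o(1)$ for $0<\kappa\leq1$.
\item[(b)] For every $W\geq0$, $\ \Gamma*(W\sigma)\leq C\|\Gamma*W\|_\infty\,\sigma$.
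\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound holds because $\varphi_0\log L\leq C$ for $|x|\geq\sqrt L/2$. Choose $R_1$ with $\varphi_0\leq1/4$ outside $B_{R_1}$. In $\Omega\cap B_{R_1}$ we have $W_L\leq1$ and $W_L\to0$ pointwise. Hence $W_L\to0$ in $L^N$ there, and the potential of this part tends to zero uniformly. In $B_{\sqrt L}\setminus B_{R_1}$ we have $W_L\leq L^{-3/2}$, which contributes at most $CL^{-1/2}$.

(b) If $|x-y|\geq(1+|x|)/2$, then $\Gamma(x-y)\sigma(y)\leq C\sigma(x)\Gamma(y)$. Otherwise $\sigma(y)\leq C\sigma(x)$. Integrate against $W(y)$.
\end{proof}

\subsection{Fixing the parameters}
Fix a radial function $k\in C_c^\infty(B_1)$ with $k\geq0$, $k\not\equiv0$, and define the moments
\[
\langle f\rangle=\langle f\rangle_{p,\delta}=\int f(p+\delta y)\,k(y)\,(1,y)\,dy\in\R^{N+1}.
\]
The matrix with columns $\langle J_0\rangle_{0,1},\dots,\langle J_N\rangle_{0,1}$ is diagonal and invertible.

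\begin{lemma}\label{Lmod}
There is $\epsilon_*>0$ with the following property. Suppose that $\delta_j^{-N}\int_{B_{2\delta_j}(p_j)}|f_j-V_{p_j,\delta_j}|\to0$. Then for large $j$ the equation $\langle f_j-V_{p,\delta}\rangle_{p,\delta}=0$ has exactly one solution with $|p-p_j|+|\delta-\delta_j|\leq\epsilon_*\delta_j$, and for it $|p-p_j|+|\delta-\delta_j|=o(\delta_j)$.
\end{lemma}

\begin{proof}
By translating and scaling, assume $(p_j,\delta_j)=(0,1)$. Derivatives in $(p,\delta)$ can be made to fall on $k$. So the maps $(p,\delta)\mapsto\langle f_j-V_{p,\delta}\rangle_{p,\delta}$ converge in $C^1$ near $(0,1)$ to $\langle U-V_{p,\delta}\rangle_{p,\delta}$. This map vanishes at $(0,1)$, and its differential there is the invertible matrix above. The inverse function theorem applies.
\end{proof}

\section{The method}

Let $\kappa\in(0,1/8)$ be a small constant, to be fixed in Section~\ref{S6}. Let $\chi(x)=\chi_0(x/\kappa L)$, where $\chi_0\in C_c^\infty(B_4)$, $0\leq\chi_0\leq1$ and $\chi_0=1$ in $B_2$. We take $L$ so large that $\D\subset B_{\sqrt L/2}$ and $\sqrt L\leq\kappa L$. We look for a solution of the form
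\begin{equation}\label{ansatz}
v=V+\Phi+\chi\psi ,
\end{equation}
with $\Phi$ defined in $\R^N$ and $\psi$ in $\overline\Omega$. The function $\psi$ carries the boundary condition and the nonlinearity near $\D$:
\begin{equation}\label{inner}
\psi=H[\gamma-V-\Phi]+G[F],\qquad F=\lambda_0\one_{B_{\kappa L}}\e^{V+\Phi}(\e^\psi-1).
\end{equation}
Then $v$ solves \eqref{Pv} provided
\begin{equation}\label{outer}
\Delta\Phi+\lambda_0\e^V(\e^\Phi-1)+E=0\quad\text{in }\R^N,
\end{equation}
where $E=0$ in $\D$ and, in $\Omega$,
\begin{equation}\label{E}
\begin{aligned}
E&=\Delta(\chi\psi)+\lambda_0\e^{V+\Phi}(\e^{\chi\psi}-1)\\
&=2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi+\lambda_0\one_{\{|x|\geq\kappa L\}}\e^{V+\Phi}(\e^{\chi\psi}-1).
\end{aligned}
\end{equation}
Thus $E$ is supported in $\kappa L\leq|x|\leq4\kappa L$. Linear equations are understood in $W^{2,q}_{\rm loc}$, $q<\infty$. The resulting $v$ is smooth in $\Omega$ by elliptic regularity.

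In the rest of this section and in the next two, $L\geq\delta$ is arbitrary. Let $\tau=1/N$ and
\[
\omega=\min\{(\rho/L)^\tau,(L/\rho)^\beta\},\qquad
\|\phi\|_*=\sup\frac{|\phi|}\omega,\qquad\|h\|_{**}=\sup\frac{\rho^2|h|}\omega .
\]
The factor $(\rho/L)^\tau$ is what makes the estimates uniform in $|p|/\delta$.

For $N=3$ the profile is one of the unknowns. Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,2]$ and $\zeta=1$ on $[3,\infty)$. With $\theta_p=(x-p)/|x-p|$, put
\[
Z_a=\zeta(|x-p|/L)\,w_a(\theta_p),\qquad Z_a^0=\zeta(|x-p|/L)\,2a\cdot\theta_p ,
\]
so that $Z^0_a$ is the part of $Z_a$ linear in $a$. Let $X$ be the Banach space of pairs $\y=(a,\phi)$, with $\phi$ continuous and $\|\y\|=|a|+\|\phi\|_*<\infty$. For $N\geq4$ we have $a=0$ and $Z_a=Z_a^0=0$. To a small $\y$ we associate $\Phi=Z_a+\phi$. The map $\y\mapsto\Phi\in L^\infty$ is Lipschitz, and $\langle\Phi\rangle=\langle\phi\rangle$.

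\begin{proposition}\label{Pout}
There are $\epsilon_0,\epsilon_1,C>0$, independent of $p,\delta,L$, with the following property. On $\mathcal B=\{\|\y\|\leq\epsilon_0\}$ we have $|\Phi|\leq1$. Let $\y\mapsto(E(\y),\mathbf c(\y))$ be a map on $\mathcal B$ whose supremum and Lipschitz constant, for the norm $\|E\|_{**}+(L/\delta)^\tau|\mathbf c|$, are at most $\epsilon\leq\epsilon_1$. Then there is exactly one $\y\in\mathcal B$ such that \eqref{outer} holds with $E=E(\y)$ and $\langle\Phi\rangle=\mathbf c(\y)$. Moreover $\|\y\|\leq C\epsilon$.
\end{proposition}

Section~\ref{S4} contains the linear theory, and Section~\ref{S5} the proof of this proposition. In Section~\ref{S6} we solve \eqref{inner} and prove Theorem~\ref{T1}. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{S7} and~\ref{S8}.

\section{The operator $\LL=\Delta+\lambda_0\e^V$ in $\R^N$}\label{S4}

\begin{proposition}\label{Plin}
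The following statements hold with $C=C(N,\beta)$.
\begin{enumerate}
\item[(a)] If $|h|\leq\rho^{\tau-2}$, there is exactly one $\phi=O(\rho^\tau)$ with $\LL\phi=h$ and $\langle\phi\rangle=0$. It satisfies $|\phi|\leq C\rho^\tau$.
\item[(b)] If $\|h\|_{**}<\infty$ and $\mathbf c\in\R^{N+1}$, there is exactly one $\y=(a,\phi)\in X$ with $\LL(Z_a^0+\phi)=h$ and $\langle\phi\rangle=\mathbf c$. It satisfies
\[
\|\y\|\leq C\big(\|h\|_{**}+(L/\delta)^\tau|\mathbf c|\big),
\]
and for $N=3$,
\begin{equation}\label{aform}
a=-\frac3{16\pi}\int_{\R^3}h\,\nabla V\,dx .
\end{equation}
\end{enumerate}
\end{proposition}

By translating and scaling we may assume $p=0$ and $\delta=1$, so that $V=U$ and $\rho=1+r$.

\subsection{A right inverse}
Let $\nu\in\{\tau,-\beta\}$ and $|h|\leq\rho^{\nu-2}$. We construct a solution $Th$ of $\LL\phi=h$, by a linear procedure that does not depend on $\nu$, such that
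\begin{equation}\label{Tb}
|Th|\leq C\rho^\nu ,
\end{equation}
except that for $N=3$ and $\nu=-\beta$ the estimate is
\begin{equation}\label{Tb3}
|Th-2a\cdot\theta|\leq C\rho^{-\beta},\qquad\text{with $a$ given by \eqref{aform}.}
\end{equation}
Write $h=h_0(r)+\sum_ih_i(r)\theta_i+h^\perp$, where $h^\perp$ contains only spherical harmonics of degree at least $2$. Each term is bounded by $C\rho^{\nu-2}$.

\emph{Degree 0.} Take the radial solution with $\phi_0(0)=\phi_0'(0)=0$. It is bounded in $C^1[0,1]$. For $t=\log r\geq0$ it satisfies
\[
\partial_t^2\phi_0+(N-2)\partial_t\phi_0+\lambda_0r^2\e^U\phi_0=r^2h_0=O(\e^{\nu t}).
\]
The coefficients converge to those of an equation whose exponents have real part less than $-\beta$. By Gronwall's inequality, the evolution operator from time $s$ to time $t\geq s\geq0$ is bounded by $C\e^{-\beta'(t-s)}$ for some $\beta'>\beta$. Hence $|\phi_0|\leq C\rho^\nu$.

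\emph{Degree 1.} Since $U'$ solves the homogeneous equation, we may take $\phi_i(r)\theta_i$ with
\[
\phi_i(r)=U'(r)\int_0^r\frac1{s^{N-1}U'(s)^2}\int_0^sU'(t)h_i(t)t^{N-1}\,dt\,ds .
\]
This is $O(r^2)$ near $0$. If $N-3+\nu>0$, the inner integral is $O(s^{N-3+\nu})$ for $s\geq1$, so $|\phi_i|\leq C\rho^\nu$. The only other case is $N=3$, $\nu=-\beta$. There the inner integral equals $I_i+O(s^{-\beta})$, where $I_i=\frac3{4\pi}\int h\,\partial_iU\,dx$. By \eqref{U}, $\phi_i=-I_i/2+O(\rho^{-\beta})=2a_i+O(\rho^{-\beta})$.

\emph{Degrees $\geq2$.} Let $\LL_2=\partial_r^2+\frac{N-1}r\partial_r+\lambda_0\e^U-\frac{2N}{r^2}$. For $\mu\in\{-\beta,\tau,2\tau\}$ we have
\begin{gather*}
\LL_2(-U')=-(N+1)\frac{|U'|}{r^2},\\
\lim_{r\to\infty}r^{2-\mu}\LL_2(1+r^2)^{\mu/2}=\mu(\mu+N-2)-4<0 .
\end{gather*}
So, for a large constant $B$, the function $Y_\mu=(1+r^2)^{\mu/2}-BU'$ satisfies $Y_\mu\asymp\rho^\mu$ and $\LL_2Y_\mu\leq-c\rho^{\mu-2}$ on $(0,\infty)$.

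Suppose that $\LL\phi=h^\perp$ in $B_s$ and that $\phi$ contains only degrees $\geq2$. Put $f(r)=\|\phi(r\,\cdot)\|_{L^2(S)}$. Then $f(0)=0$, and $\LL_2f\geq-\|h^\perp(r\,\cdot)\|_{L^2(S)}$ where $f>0$. The maximum principle for $f/Y_\mu$ gives
\begin{equation}\label{mp}
\sup_{(0,s)}\frac f{Y_\mu}\leq\frac{f(s)}{Y_\mu(s)}+C\sup\rho^{2-\mu}|h^\perp| .
\end{equation}
Thus the Dirichlet problem in $B_s$ is injective on this invariant subspace, and it is solvable there by the Fredholm alternative. Letting $s\to\infty$ and using \eqref{mp} with $\mu=\nu$ and interior estimates, we obtain an entire solution bounded by $C\rho^\nu$. By \eqref{mp} with $\mu=2\tau$, it is the only solution in the subspace that is $O(\rho^\tau)$. This completes the construction of $T$.

\subsection{Proof of Proposition~\ref{Plin}}
If $\LL\phi=0$ and $\phi=O(\rho^\tau)$, the components of degree $\geq2$ vanish, as we have just seen. The other components are regular at the origin, so $\phi$ is a combination of $J_0,\dots,J_N$. Such a combination is determined by its moments. This gives uniqueness in (a) and (b). For existence in (a), subtract from $Th$ the combination of the $J_i$ with the same moments.

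For (b), let $\|h\|_{**}\leq1$. Then both $|h|\leq L^{-\tau}\rho^{\tau-2}$ and $|h|\leq L^\beta\rho^{-\beta-2}$ hold. If $N=3$, we also have $|a|\leq C\int\omega\rho^{-3}\,dx\leq C$. Use the estimate with $\nu=\tau$ for $r\leq3L$, and the one with $\nu=-\beta$ for $r\geq3L$. This gives $\|Th-Z_a^0\|_*\leq C$ and $|\langle Th\rangle|\leq CL^{-\tau}$. The moments are corrected by adding a combination of the $J_i$ with coefficients $O(L^{-\tau}+|\mathbf c|)$. Since $\|J_i\|_*\leq CL^\tau$, the estimate follows. \qed

\section{Proof of Proposition~\ref{Pout}}\label{S5}

Write $\Delta\Phi+\lambda_0\e^V(\e^\Phi-1)=\LL(Z_a^0+\phi)+Q(\y)$, where
\[
Q(\y)=\Delta(Z_a-Z_a^0)+\lambda_0\e^V\big(\e^{Z_a+\phi}-1-Z_a^0-\phi\big).
\]
We have $Q(0)=0$, and we claim that for $\|\y_1\|,\|\y_2\|\leq1/2$,
\begin{equation}\label{Q}
\|Q(\y_1)-Q(\y_2)\|_{**}\leq C(\|\y_1\|+\|\y_2\|)\|\y_1-\y_2\| .
\end{equation}
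Where the cutoff in $Z_a$ vanishes, and everywhere if $N\geq4$, this follows from $\e^V\leq C\rho^{-2}$ and $\omega\leq1$. For $2L\leq|x-p|\leq3L$ it follows from $\omega\asymp1$ and the smoothness of $w_a=2a\cdot\theta+O(|a|^2)$ in $(a,\theta)$. For $N=3$ and $|x-p|\geq3L$, equation \eqref{sphere} for $w_a$ gives
\[
Q=2\big(\e^V-|x-p|^{-2}\big)\big(\e^{w_a}-1-2a\cdot\theta_p\big)+2\e^V\big(\e^{w_a}(\e^\phi-1)-\phi\big).
\]
Here $|\e^V-|x-p|^{-2}|\leq C\rho^{-2}(\delta/\rho)^\beta\leq C\rho^{-2}\omega$ by \eqref{U}, and \eqref{Q} follows.

Map $\y\in\mathcal B$ to the solution given by Proposition~\ref{Plin}(b) with data $h=-Q(\y)-E(\y)$ and $\mathbf c(\y)$. The image has norm at most $C(\|\y\|^2+\epsilon)$, and the Lipschitz constant is at most $C(\epsilon_0+\epsilon)$. Choosing first $\epsilon_0$ and then $\epsilon_1$ small, we get a contraction of $\mathcal B$. Its fixed point satisfies $\|\y\|\leq C\epsilon$. \qed

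\section{Proof of Theorem~\ref{T1}}\label{S6}

From now on $L=|p|+\delta$, unless stated otherwise. Put
\[
\psi_0=H[\gamma-V],\qquad m=1+\max_{\partial\Omega}|\gamma-V|,\qquad\eta=mL^{2-N}.
\]
By \eqref{Vin}, $m\leq C(1+|\log\lambda|+\log L)$. So \eqref{adm} makes $1/L$, $m/L$ and $\eta$ as small as we wish when $R$ is large.

\subsection{The inner problem}
Let $\|\psi\|_\sigma=\sup|\psi|/\sigma$. Consider the set of $\psi\in C(\overline\Omega)$ with $\|\psi\|_\sigma<\infty$ and $|\psi-\psi_0|\leq2$. It is complete for $\|\cdot\|_\sigma$. Since $\lambda\leq\Lambda$, we have $\gamma\leq C$, and therefore $\psi_0\leq(2\log L+C)\varphi_0$. Hence, for $\psi$ in this set and $\y\in\mathcal B$,
\begin{equation}\label{key}
\e^{V+\Phi}\max\{1,\e^\psi\}\leq CW_L\quad\text{in }\Omega\cap B_{L/2}.
\end{equation}
Writing $W=W_L\one_{B_{\kappa L}}$, we deduce
\begin{gather}
|F|\leq CW\min\{1,|\psi|\},\label{F}\\
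|F(\psi_1,\Phi_1)-F(\psi_2,\Phi_2)|\leq CW\big(|\psi_1-\psi_2|+|\psi_1||\Phi_1-\Phi_2|\big).\notag
\end{gather}
The constants here do not depend on $\kappa$. By Lemma~\ref{Lpot} we can fix $\kappa$ so small that, for all large $L$, the right-hand side of \eqref{inner} satisfies
\[
|G[F]|\leq1,\qquad\|G[F]\|_\sigma\leq\tfrac12\|\psi\|_\sigma ,
\]
and has Lipschitz constant at most $1/2$ in $\psi$. Since $|H[\Phi]|\leq1$, it is a contraction of our set. Its fixed point $\psi=\psi(\y)$ satisfies
\begin{equation}\label{psi}
\|\psi(\y)\|_\sigma\leq Cm,\qquad\|\psi(\y_1)-\psi(\y_2)\|_\sigma\leq Cm\|\y_1-\y_2\| .
\end{equation}
From here on, constants may depend on $\kappa$.

\subsection{The outer problem}
The function $\psi$ is harmonic for $|x|>\kappa L$. By \eqref{psi}, $|\psi|\leq C\eta$ on the support of $E$, and $|\nabla\psi|\leq C\eta/L$ on the support of $\nabla\chi$. The corresponding bounds hold for differences. On the support of $E$ we have $\rho\asymp L$ and $\omega\asymp1$. So, by \eqref{E}, the map $\y\mapsto E$ has supremum and Lipschitz constant at most $C\eta$ in $\|\cdot\|_{**}$.

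We impose the normalization
\begin{equation}\label{norm}
\langle v-V\rangle_{p,\delta}=0,
\end{equation}
with $v$ extended by zero to $\D$. It reads $\langle\Phi\rangle=\mathbf c(\y):=-\langle\tilde\psi\rangle$, where $\tilde\psi=\chi\psi$ in $\Omega$ and $\tilde\psi=-V-\Phi$ in $\D$. The function $\tilde\psi$ is supported in $B_{L/2}$, and $\int|\tilde\psi|\leq CmL^2$. Also, $B_{2\delta}(p)$ can meet $B_{L/2}$ only if $\delta>L/6$. Hence $(L/\delta)^\tau\mathbf c$ has supremum and Lipschitz constant at most $C\eta$.

For $R$ large, Proposition~\ref{Pout} now gives $\y$ with $\|\y\|\leq C\eta$. We define $v_{p,\delta}$ by \eqref{ansatz}. It solves \eqref{Pv}, satisfies \eqref{norm} and (iii), and
\begin{equation}\label{close}
|v-V|\leq C(\eta+m\sigma)\ \text{ in }\Omega,\qquad\delta^{-N}\int_{B_{2\delta}(p)}|v-V|\leq C\eta .
\end{equation}

To prove (ii), write $v-V-\psi_0=\Phi+\chi(G[F]-H[\Phi])-(1-\chi)\psi_0$. All terms except $\chi G[F]$ are $O(\eta)$. By \eqref{F} and Lemma~\ref{Lpot}(a), the part of $F$ in $B_{\sqrt L}$ contributes $o(1)$. The rest of $F$ is bounded by $CmL^{-2}|x|^{-1}\one_{B_L}$, and contributes at most $Cm/L$. This proves (ii).

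\subsection{Dependence on the parameters}
Fix $\lambda$ and let $(p_j,\delta_j)\to(p,\delta)$. By elliptic estimates, a subsequence of $(a_j,\phi_j,\psi_j)$ converges locally uniformly. The limit solves \eqref{inner}, \eqref{outer} and \eqref{norm} for $(p,\delta)$, and it lies in the closed sets where we proved uniqueness. So $v_{p,\delta}$ and $a(p,\delta)$ are continuous.

Suppose that injectivity fails for arbitrarily large $R$. Then, along a sequence, $v_{p,\delta}=v_{p',\delta'}$ with distinct parameters, $L\leq L'$ and $\eta,\eta'\to0$. Write $V'=V_{p',\delta'}$. By \eqref{close}, $V-V'\to0$ uniformly on $\{|x|\geq\epsilon L'\}$ for every $\epsilon\in(0,1/2)$. On $|x|=\epsilon L'$ we have $\e^{V'}\leq C(L')^{-2}$ and $\e^V\geq c(L+\epsilon L')^{-2}$. Taking $\epsilon$ small gives $L\geq cL'$. The gradient bound in \eqref{Vin} then shows that $V-V'\to0$ uniformly in $\R^N$.

Comparing maxima gives $\delta'/\delta\to1$, and evaluating at $p$ gives $|p-p'|/\delta\to0$. Both pairs satisfy \eqref{norm} for the same function $v$. By \eqref{close} and Lemma~\ref{Lmod} they coincide, a contradiction. \qed

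\begin{remark}\label{rem}
By \eqref{key}, $\e^{v_{p,\delta}}\leq CW_L$ in $\Omega\cap B_{L/2}$. The bounds in the proof of Lemma~\ref{Lpot} give $(1+|x|)^2W_L\leq C$ there. Outside $B_{L/2}$ we have $\e^{v_{p,\delta}}\leq C\rho^{-2}$. Hence $v_{p,\delta}\in\mathcal S_K$, where $K$ depends on the parameters only through an upper bound for $|p|/\delta$.
\end{remark}

\section{The case $N=3$}\label{S7}

Here $\eta=m/L$. Let $q=\lim_{|x|\to\infty}|x|\psi_0(x)$, so that $|q|\leq Cm$.

\begin{lemma}\label{La}
As $L/(1+|\log\lambda|)\to\infty$, $\ a(p,\delta)=\frac34\,q\,\nabla V(0)+o(\eta)$.
\end{lemma}

\begin{proof}
By \eqref{aform} and \eqref{Q},
\[
a=\frac3{16\pi}\int(E+Q)\nabla V=\frac3{16\pi}\int_{|x|>\sqrt L}E\,\nabla V+O(\eta^2).
\]
For $|x|>\sqrt L$ we have $\psi\leq C$, and the first line of \eqref{E} gives
\[
|E-\LL(\chi\psi)|\leq CL^{-2}(\psi^2+\eta|\psi|)\one_{B_{L/2}}\leq Cm^2L^{-2}|x|^{-2}\one_{B_{L/2}} .
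\]
The integral of this against $|\nabla V|\leq C/L$ is $O(\eta^2)$. Since $\LL\partial_iV=0$, Green's formula yields
\begin{equation}\label{flux}
a=\frac3{16\pi}\int_{|x|=\sqrt L}\big(\psi\,\partial_r\nabla V-\psi_r\nabla V\big)\,dS+O(\eta^2).
\end{equation}

Consider $\psi=\psi_0-H[\Phi]+G[F]$ in the annulus $\sqrt L/2\leq|x|\leq2\sqrt L$. There $\psi_0=q/|x|+O(m/L)$ and $H[\Phi]=O(\eta\sigma)$. Split $F$ at $|x|=\sqrt L$ and use \eqref{F}, \eqref{psi} and Lemma~\ref{Lpot}. This gives $|G[F]|\leq o(m)\sigma+Cm/L$. Thus $\psi-q/|x|=o(mL^{-1/2})$ in the annulus. Since $|\Delta\psi|\leq CmL^{-5/2}$ there, interior estimates give $\psi_r=-q/L+o(m/L)$ on $|x|=\sqrt L$. By \eqref{Vin}, the integral in \eqref{flux} equals $4\pi q\nabla V(0)+o(\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
For fixed $\lambda$, \eqref{Vin} gives $q=2\capa(\D)\log L+O(1)$ and $m\leq C\log L$. This proves (i).

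For (ii), let $|p|=s\delta$ with $s\in\{1,2\}$. On $\partial\Omega$ we have $V=U(s)-2\log\delta+O(1/\delta)$. So $q=q_s+O(1/\delta)$, where
\[
q_s=\lim_{|x|\to\infty}|x|H[g](x)+\capa(\D)\big(\log(\lambda/\lambda_0)+2\log\delta-U(s)\big).
\]
Moreover $m\leq C(1+|q_s|)$. The difference $q_2-q_1$ is a positive constant. We can therefore choose $s$, depending on $\lambda$ and $\delta$, with $|q_s|\geq c$, and then $|q_s|\geq cm$.

Since $\nabla V(0)=|U'(s)|\,p/(\delta|p|)$, Lemma~\ref{La} shows that, for $R'$ large,
\[
\operatorname{sign}(q_s)\;a(p,\delta)\cdot\frac p{|p|}\geq\frac{c_0}\delta\qquad\text{whenever }|p|=s\delta .
\]
If $|a_*|<c_0/\delta$, the continuous map $p\mapsto a(p,\delta)-a_*$ has degree $\pm1$ on the ball $|p|\leq s\delta$, so it vanishes somewhere in it. For a given small $a_*$ this applies to an interval of values of $\delta$. The resulting solutions are distinct by Theorem~\ref{T1}(i). \qed

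\section{Proof of Theorem~\ref{T3}}\label{S8}

In this section $\lambda$ is fixed, and constants may also depend on $\lambda$ and $K$. We first prove a reflection inequality for elements of $\mathcal S_K$. It identifies their limits at large scales as functions $V_{p,\delta}$. A uniqueness argument then finishes the proof. By elliptic estimates, the convergence of $z=v+2\log r$ to a profile always holds in $C^2$ in the variables $(t,\theta)$.

\subsection{Asymptotic behavior}

\begin{lemma}\label{Lexp}
Let $v$ be a solution with profile $0$, and let $\bar v(r)$ be its spherical mean. Then $r\bar v'\to-2$, and there are $b_0,b_1\in\R^N$ and $\epsilon>0$ such that
\[
v=\bar v(r)+\frac{(b_0+b_1\log r)\cdot x}{r^2}+\mathcal R,\qquad|\mathcal R|+r|\nabla\mathcal R|=O(r^{-1-\epsilon}).
\]
\end{lemma}

\begin{proof}
The first statement follows from $z_t\to0$. Next we show that $z=O(r^{-\beta})$. Take $p=0$, $\delta=1$ and $L$ large, and put $\Phi_1=\zeta(r/L)(v-U)$. It solves \eqref{outer} for some $E$ supported in $2L\leq r\leq3L$, and $\|E\|_{**}\to0$ as $L\to\infty$. Proposition~\ref{Pout} gives a small solution $\Phi_2=Z_a+\phi$ with the same $E$ and with zero moments. The difference $d=\Phi_1-\Phi_2$ is bounded, $\langle d\rangle=0$, and $|\LL d|\leq o(1)\rho^{-2}|d|$. By Proposition~\ref{Plin}(a), $d=0$ if $L$ is large. So $a=0$ and $z=O(r^{-\beta})$.

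Let $y=z-\bar z$. By \eqref{cyl},
\[
y_{tt}+(N-2)y_t+\Delta_Sy+\lambda_0y=O\big(\e^{-\beta t}\|y(t,\cdot)\|_\infty\big).
\]
Assume that $y=O(\e^{-\nu t})$ with $0<\nu\leq1$, and choose $\nu'\neq1$ in $(\nu+\beta/2,\nu+\beta)$. Note that $\nu'<2$.

The $L^2(S)$ norm $f$ of the components of degree $\geq2$ tends to zero and satisfies $f''+(N-2)f'-4f\geq-C\e^{-\nu't}$ where $f>0$. By comparison, $f=O(\e^{-\nu't})$. The components of degree $1$ tend to zero and solve
\[
y_i''+(N-2)y_i'+(N-3)y_i=O(\e^{-\nu't}),
\]
an equation with exponents $-1$ and $3-N$. So $y_i=O(\e^{-\nu't})$ if $\nu'<1$. If $\nu'>1$, then $y_i=(b_{0,i}+b_{1,i}t)\e^{-t}+O(\e^{-\nu't})$, with $b_1=0$ unless $N=4$. Interior estimates turn these bounds into $C^1$ bounds. Starting from $\nu=\beta$, we reach $\nu'>1$ in finitely many steps.
\end{proof}

\subsection{Moving planes}
For a unit vector $e$ and $\mu\in\R$, write $x^\mu=x-2(x\cdot e-\mu)e$.

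\begin{lemma}\label{Lref}
There is $R_0$ such that for each $v\in\mathcal S_K$ there is a unit vector $n$ with
\[
v(x)\leq v(x^\mu)\qquad\text{whenever}\quad e\cdot n\leq0,\quad x\cdot e\geq\mu\geq R_0,\quad x^\mu\in\Omega .
\]
\end{lemma}

\begin{proof}
Take $R_0\geq1$ with $\D\subset B_{R_0}$ and $K(1+R_0)^{-2}<\min\e^\gamma$. Let $w_a$ be the profile of $v$. Let $n$ be the direction of the first nonzero vector among $a,b_1,b_0$, the last two being defined when $a=0$. If all three vanish, $n$ is arbitrary. By continuity it suffices to treat a fixed $e$ with $e\cdot n<0$.

Let $\mu\geq R_0$, $s=x\cdot e-\mu>0$ and $y=x^\mu$. Then $x-y=2se$ and $|x|^2-|y|^2=4\mu s$. We claim that there is $R_*$, independent of $\mu$ and $s$, such that
\begin{equation}\label{far}
v(y)>v(x)\quad\text{if }|y|\geq R_* .
\end{equation}
Put $s_*=\min\{1,s/|y|\}$. If $|\mathcal R|+r|\nabla\mathcal R|\leq\varepsilon(r)$ with $\varepsilon$ decreasing, then
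\begin{equation}\label{rest}
|\mathcal R(x)-\mathcal R(y)|\leq C\varepsilon(|y|/2)\,s_* .
\end{equation}
Indeed, this is clear if $s>|y|/4$, and otherwise we integrate along the segment from $y$ to $x$. Below, $o(1)$ refers to $|y|\to\infty$.

Suppose $a\neq0$. Then $v=\log(1-|a|^2)-2\log(|x|-a\cdot x)+\mathcal R$ with $\varepsilon(r)\to0$. Since $a\cdot e<0$,
\[
v(y)-v(x)\geq2\log\big(1+|a\cdot e|\,s/|y|\big)-o(1)s_*>0
\]
for large $|y|$.

Suppose $a=0$. Put $b(r)=(b_0+b_1\log r)/r^2$ and
\[
\ell=\log\frac{|x|}{|y|}=\frac12\log\Big(1+\frac{4\mu s}{|y|^2}\Big)\geq\frac{c\,s_*}{|y|}.
\]
By Lemma~\ref{Lexp},
\begin{multline*}
v(y)-v(x)=\big[\bar v(|y|)-\bar v(|x|)\big]+\big[b(|y|)-b(|x|)\big]\cdot y\\
-2s\,b(|x|)\cdot e+\mathcal R(y)-\mathcal R(x).
\end{multline*}
The first term is $(2+o(1))\ell$. The second is $o(1)\ell$, because $r^2b'(r)\to0$. The third is nonnegative for large $|x|$, by the choice of $n$. The last difference is $o(1)\ell$ by \eqref{rest}. This proves \eqref{far}.

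Let $d_\mu(x)=v(x^\mu)-v(x)$ on $\Sigma_\mu=\{x\cdot e>\mu,\ x^\mu\in\Omega\}$. By the choice of $R_0$, $d_\mu>0$ at the points where $x^\mu\in\partial\Omega$. For large $\mu$ we have $d_\mu>0$ in $\Sigma_\mu$, by \eqref{far} and because $v\to-\infty$ at infinity. Let $\mu_*$ be the infimum of those $\mu\geq R_0$ such that $d_{\mu'}\geq0$ for all $\mu'\geq\mu$, and suppose that $\mu_*>R_0$.

The function $d_{\mu_*}\geq0$ is superharmonic and does not vanish identically on any component of $\Sigma_{\mu_*}$. So it is positive, and Hopf's lemma gives $\partial_ev<0$ on the plane $x\cdot e=\mu_*$. There are $\mu_j\uparrow\mu_*$ and $x_j\in\Sigma_{\mu_j}$ with $d_{\mu_j}(x_j)<0$. By \eqref{far} the $x_j$ are bounded. A limit point must lie on that plane, and the mean value theorem gives $\partial_ev\geq0$ there. This contradiction shows that $\mu_*=R_0$.
\end{proof}

\begin{lemma}\label{Lliou}
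Let $v$ solve $-\Delta v=\lambda_0\e^v$ in $\R^N$, with $|x|^2\e^v$ bounded. Suppose that, for some unit vector $n$, we have $v(x)\leq v(x^\mu)$ whenever $e\cdot n\leq0$ and $x\cdot e\geq\mu\geq0$. Then $v=V_{p,\delta}$ for some $p,\delta$.
\end{lemma}

\begin{proof}
Assume $n=e_N$. Taking $\mu=0$ and $\pm e\perp n$ shows that $v$ is symmetric in every hyperplane containing the $x_N$-axis. The hypothesis also gives $\partial_ev\leq0$ on the plane $x\cdot e=\mu$. Use this with $e=e_1$, and then with $\mu=0$ and $e$ proportional to $x_Ne_1-x_1e_N$. We find that
\[
f=-\partial_1v\geq0,\qquad h=x_1\partial_Nv-x_N\partial_1v\geq0\qquad\text{in }\{x_1>0\}.
\]
Both functions are odd in $x_1$ and are annihilated by $\Delta+\lambda_0\e^v$. Also $f\not\equiv0$, since $v\to-\infty$.

Substitute $x_1=|X|$ with $X\in\R^3$. Then $\tilde f=f/x_1$ and $\tilde h=h/x_1$ become nonnegative entire solutions, in $\R^{N+2}$, of a linear equation whose potential is bounded by $C(1+|\cdot|)^{-2}$. In particular $\tilde f>0$. Let $s=\inf\tilde h/\tilde f$ and $\varrho=(\tilde h-s\tilde f)/\tilde f$.

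By scaling, Harnack's inequality holds for $\tilde f$ and for $\tilde h-s\tilde f$ on all spheres $\partial B_r$, $r\geq1$, with one constant. Since $\operatorname{div}(\tilde f^2\nabla\varrho)=0$, the maximum principle gives $\sup_{B_r}\varrho\leq C\inf_{B_r}\varrho$. The right-hand side tends to $0$ as $r\to\infty$, so $h=sf$.

This means that $v$ is invariant under rotations of the $(x_1,x_N)$-plane about $p=se_N$. Together with the axial symmetry, it makes $v$ radial about $p$. Uniqueness for the radial initial value problem gives $v=V_{p,\delta}$.
\end{proof}

\subsection{End of the proof}

\emph{Step 1: a representation formula.} For $v\in\mathcal S_K$ put
\[
P(x)=\lambda_0\int_\Omega\big(\Gamma(x-y)-\Gamma(y)\big)\e^{v(y)}\,dy .
\]
Then $P(0)=0$ and $|\nabla P|\leq C/(1+|x|)$. The function $v-P$ is harmonic in $\Omega$ and grows at most logarithmically, so it has a finite limit $-M$ at infinity. Therefore
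\begin{equation}\label{rep}
v=P-M(1-\varphi_0)+H[\gamma-P],\qquad|H[\gamma-P]|\leq C\sigma .
\end{equation}
Since $v(x_0)\leq C$, the number $M$ is bounded below. A lower bound for $v(x_0)$ bounds $M$ above, and then \eqref{rep} and the Arzel\`a--Ascoli theorem give the compactness statement.

It remains to show that if $v_j\in\mathcal S_K$ and $M_j\to\infty$, then some $v_j$ belongs to the family. We pass to subsequences freely.

\emph{Step 2: the scale of $v_j$.} Fix $R_1\geq1$ with $\D\subset B_{R_1}$ and $\varphi_0\leq1/2$ outside $B_{R_1}$. By \eqref{rep}, $|x|^2\e^{v_j}\leq C|x|^C\e^{-M_j/2}$ for $|x|\geq R_1$. On the other hand $\max w_a\geq0$ for every profile. So there is a smallest $r_j>R_1$ with $\max_{|x|=r_j}|x|^2\e^{v_j}=1/2$. It satisfies $M_j\leq C\log r_j$, and $r_j\to\infty$. Consequently
\begin{equation}\label{grad}
M_j\varphi_0\leq C,\qquad|\nabla v_j|\leq C/|x|\qquad\text{for }|x|\geq\sqrt{r_j}.
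\end{equation}

For $R_1\leq|x|\leq r_j$ we have $\lambda_0\e^{v_j}\leq(N-2)|x|^{-2}=\Delta\log|x|$. Hence $P_j-\lambda_0\Gamma*(\e^{v_j}\one_{\Omega\cap B_{R_1}})+\log|x|$ is subharmonic in $B_{r_j}$. On $\partial B_{r_j}$ we have $P_j\leq M_j-2\log r_j+C$. The maximum principle and \eqref{rep} give
\begin{equation}\label{up}
\e^{v_j}\leq\frac{C\e^{M_j\varphi_0}}{r_j|x|}\quad\text{in }\Omega\cap B_{r_j}.
\end{equation}
We deduce that, for $0<\epsilon<1$,
\begin{equation}\label{kato}
\|\Gamma*(\e^{v_j}\one_{\Omega\cap B_{\epsilon r_j}})\|_\infty\leq C\epsilon+o(1).
\end{equation}
Indeed, fix $R_2$ so that $\e^{M_j\varphi_0}\leq r_j^{1/4}$ outside $B_{R_2}$. In $\Omega\cap B_{R_2}$, \eqref{rep} shows that $\e^{v_j}\to0$ boundedly. By \eqref{up}, the region $R_2\leq|x|\leq\sqrt{r_j}$ contributes at most $Cr_j^{-1/4}$, and the rest at most $C\epsilon$.

Let $\hat v_j(x)=v_j(r_jx)+2\log r_j$. By \eqref{grad} and the choice of $r_j$, $\hat v_j\to\hat V$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$. By \eqref{rep}, $|\hat v_j|\leq C(1+|\log|x||+|x|^{2-N})$ in $\Omega/r_j$. The set $\D/r_j$ has measure $O(r_j^{-N})$, and there $\hat v_j=2\log r_j$. So the convergence also holds in $L^1_{\rm loc}(\R^N)$.

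The limit satisfies $|\nabla\hat V|\leq C/|x|$ and, by \eqref{up}, $\e^{\hat V}\leq C/|x|$ near $0$. It is therefore a distributional solution across the origin, with right-hand side in $L^q_{\rm loc}$ for some $q>N/2$. Hence it is smooth. Also $|x|^2\e^{\hat V}\leq K$. We may assume that the vectors $n_j$ of Lemma~\ref{Lref} converge. The reflection inequality passes to the limit, first for $e\cdot n<0$ and $\mu>0$, and then in general by continuity. Lemma~\ref{Lliou} gives $\hat V=V_{\hat p,\hat\delta}$.

\emph{Step 3: convergence up to infinity.} We claim that
\begin{equation}\label{unif}
\hat v_j-\hat V\to0\quad\text{uniformly on }\{|x|\geq\epsilon\},\text{ for every }\epsilon>0 .
\end{equation}
Let $z_j=\hat v_j+2t$. Choose $T_j\to\infty$ so slowly that $\hat v_j-\hat V\to0$ in $C^1([0,T_j]\times S)$. Then $z_j$ and its gradient tend to $0$ at $t=T_j$. It suffices to show that $\sup_{t\geq T_j}|z_j|\to0$.

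Along solutions of \eqref{cyl}, the energy
\[
\mathcal E(t)=\int_S\Big(\tfrac12z_t^2-\tfrac12|\nabla_Sz|^2+\lambda_0(\e^z-z)\Big)
\]
satisfies $\mathcal E'=-(N-2)\int_Sz_t^2$. All profiles have energy $\lambda_0|S|$, because the $w_a$ form a smooth connected family of critical points. Since $\mathcal E_j(T_j)\to\lambda_0|S|$, we get $\int_{T_j}^\infty\int_S(\partial_tz_j)^2\to0$.

If the claim fails, then for every small $\epsilon>0$ there are $t_j>T_j$ with $\max_S|z_j(t_j,\cdot)|=\epsilon$. By \eqref{grad}, $z_j(t_j+\cdot,\cdot)$ converges in $C^1_{\rm loc}$. For $t\geq0$ the limit is a solution $w$ of \eqref{sphere} with $\|w\|_\infty=\epsilon$. If $N\geq4$, then $\lambda_0$ lies strictly between the consecutive eigenvalues $N-1$ and $2N$ of $-\Delta_S$. So $0$ is an isolated solution of \eqref{sphere}, a contradiction for small $\epsilon$.

If $N=3$, then $w=w_a$ with $a\neq0$ small. The tensor $\nabla v\otimes\nabla v-(\frac12|\nabla v|^2-2\e^v)I$ is divergence free. Its flux through the sphere $r=\e^t$ is
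\[
\mathcal F=\int_S\Big(\big(\tfrac12(z_t-2)^2-\tfrac12|\nabla_Sz|^2+2\e^z\big)\theta+(z_t-2)\nabla_Sz\Big),
\]
which is therefore independent of $t$. Evaluating at $T_j$ gives $\mathcal F_j\to0$. Evaluating at $t_j$ gives $\mathcal F_j\to\mathcal F(w_a)$. Since $w_a=2a\cdot\theta+O(|a|^2)$, we compute $\mathcal F(w_a)=-\frac{16\pi}3a+O(|a|^2)$, which is not zero for small $\epsilon$. This proves \eqref{unif}.

\emph{Step 4: uniqueness.} By Lemma~\ref{Lmod} there are $(p_j,\delta_j)$ with $(p_j,\delta_j)/r_j\to(\hat p,\hat\delta)$ such that $v_j$ satisfies \eqref{norm} with these parameters. They satisfy \eqref{adm} for large $j$. Put $v_j'=v_{p_j,\delta_j}$. We show that $v_j=v_j'$ for large $j$.

Suppose not. We work in the variable $x/r_j$, and write $\hat V_j,\LL_j,\rho_j$ and $\langle\cdot\rangle_j$ for the objects with parameters $(p_j,\delta_j)/r_j$. The difference $v_j-v_j'$ is bounded. Let $d_j$ be this difference, extended by zero and normalized by
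\begin{equation}\label{one}
\sup|d_j|\rho_j^{-\tau}=1 .
\end{equation}
Then $\langle d_j\rangle_j=0$. In $\Omega/r_j$ we have $\Delta d_j+c_jd_j=0$, where $c_j$ lies between $\lambda_0\e^{\hat v_j}$ and $\lambda_0\e^{\hat v_j'}$. By \eqref{unif} and \eqref{close},
\begin{equation}\label{coef}
\rho_j^2\,|c_j-\lambda_0\e^{\hat V_j}|\to0\quad\text{uniformly on }\{|x|\geq\epsilon\},\text{ for every }\epsilon>0 .
\end{equation}

So $d_j\to d$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$, where $\Delta d+\lambda_0\e^{\hat V}d=0$ and $|d|\leq\rho^\tau$. The singularity at $0$ is removable, and $\langle d\rangle=0$ by dominated convergence. Proposition~\ref{Plin}(a) gives $d=0$.

By \eqref{kato}, Remark~\ref{rem} and Lemma~\ref{Lpot}(a), there is $\epsilon>0$ such that $\|\Gamma*(c_j\one_{B_\epsilon})\|_\infty\leq1/2$ for large $j$. Since $d_j$ vanishes on $\partial\Omega/r_j$, the maximum principle gives $\sup_{B_\epsilon}|d_j|\leq2\sup_{\partial B_\epsilon}|d_j|\to0$. Thus $d_j\to0$ locally uniformly in $\R^N$.

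Finally let $\hat\zeta(x)=\zeta(|x|/\hat L)$, where $\hat L=|\hat p|+\hat\delta$. For large $j$ we have $\langle\hat\zeta d_j\rangle_j=0$, and
\[
\LL_j(\hat\zeta d_j)=(\lambda_0\e^{\hat V_j}-c_j)\hat\zeta d_j+2\nabla\hat\zeta\cdot\nabla d_j+d_j\Delta\hat\zeta .
\]
By \eqref{one}, \eqref{coef} and the local convergence, the right-hand side is bounded by $o(1)\rho_j^{\tau-2}$. Proposition~\ref{Plin}(a) gives $|\hat\zeta d_j|\leq o(1)\rho_j^\tau$. Together with the local convergence, this contradicts \eqref{one}. \qed

\begin{thebibliography}{99}

\bibitem{BV} M.-F. Bidaut-V\'eron, L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, Invent. Math. 106 (1991) 489--539.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989) 271--297.

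\bibitem{CY} S.-Y. A. Chang, P. Yang, Prescribing Gaussian curvature on $S^2$, Acta Math. 159 (1987) 215--259.

\bibitem{DPM} J. D\'avila, M. del Pino, M. Musso, The supercritical Lane--Emden--Fowler equation in exterior domains, Comm. Partial Differential Equations 32 (2007) 1225--1243.

\bibitem{DPMW} J. D\'avila, M. del Pino, M. Musso, J. Wei, Fast and slow decay solutions for supercritical elliptic problems in exterior domains, Calc. Var. Partial Differential Equations 32 (2008) 453--480.

\bibitem{DL} J. D\'avila, L. F. L\'opez, Regular solutions to a supercritical elliptic problem in exterior domains, J. Differential Equations 255 (2013) 701--727.

\bibitem{KS} A. Korolev, V. \v{S}ver\'ak, On the large-distance asymptotics of steady state solutions of the Navier--Stokes equations in 3D exterior domains, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011) 303--313.

\bibitem{MP} R. Mazzeo, F. Pacard, A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis, J. Differential Geom. 44 (1996) 331--370.

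\bibitem{Mi} Y. Miyamoto, Infinitely many nonradial singular solutions of $\Delta u+e^u=0$ in $\R^N\setminus\{0\}$, $4\leq N\leq10$, arXiv:1501.03878.

\bibitem{Pi} Y. Pinchover, On positive Liouville theorems and asymptotic behavior of solutions of Fuchsian type elliptic operators, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994) 313--341.

\bibitem{Re} Y. R\'eba\"{\i}, Solutions of semilinear elliptic equations with one isolated singularity, Differential Integral Equations 12 (1999) 563--581.

\bibitem{Ver} L. V\'eron, Conformal asymptotics of the isothermal gas spheres equation, in: Nonlinear Diffusion Equations and Their Equilibrium States 3, Birkh\"auser, Boston, 1992.

\bibitem{Zou} H. Zou, Symmetry of positive solutions of $\Delta u+u^p=0$ in $\R^n$, J. Differential Equations 120 (1995) 46--88.

\end{thebibliography}

\end{document}
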